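\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\B}{{\mathbb B}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Symplectic Calabi-Yau $4$-manifolds with a rational quotient]{Symplectic Calabi-Yau $4$-manifolds with $b_1>0$ and a rational quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R55; Secondary 57S17, 57K43}
\keywords{Symplectic Calabi-Yau, finite group actions, rational $4$-manifolds, pseudo-holomorphic curves, monodromy.}

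\begin{abstract}
Let $M$ be a symplectic Calabi-Yau $4$-manifold with $b_1>0$, carrying a finite symplectic action whose quotient has a rational or ruled resolution. We prove that $M$ is homeomorphic to a $T^2$-bundle over $T^2$ and has a cover of degree at most three which is diffeomorphic to one. If $b_1\geq 3$, or if a nontrivial element fixes a surface, then $M$ itself is diffeomorphic to such a bundle. In particular, $M$ is the standard $T^4$ when $b_1=4$. This extends a theorem of W. Chen, who treated irrational ruled quotients and involutions. The main step is to linearize four cyclic actions, of orders $3$, $4$, $5$ and $8$, on rational homology $4$-tori.
\end{abstract}
\maketitle

\section{Introduction and the main results}

This paper concerns the diffeomorphism type of a symplectic Calabi-Yau $4$-manifold $M$ with $b_1>0$ and a finite symmetry. (Here $M$ is closed and connected, actions are effective, and {\it Calabi-Yau} means that $K_M$ is trivial.) To a finite symplectic $G$-action on $M$, Chen \cite{C1} attached a symplectic resolution $M_G$ of the orbifold $M/G$. It is rational or ruled exactly when some element of $G$ has a fixed point at which its differential has complex determinant different from $1$ (\cite{C1}, Theorem 1.9 and Lemma 4.1). In \cite{C2}, Theorem 1.1, he proved that $M$ is diffeomorphic to a $T^2$-bundle over $T^2$ if $M_G$ is irrational ruled, or if $M_G$ is rational and $G=\Z_2$. He left open the case where $M_G$ is rational and $G\neq\Z_2$. Our main result applies to every finite group.

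\begin{theorem}\label{main}
Let $M$ be a symplectic Calabi-Yau $4$-manifold with $b_1>0$, with a finite symplectic $G$-action such that $M_G$ is rational or ruled.
\begin{itemize}
\item[(1)] If $b_1(M)\geq 3$, or if a nontrivial element of $G$ fixes a surface, then $M$ is diffeomorphic to a $T^2$-bundle over $T^2$. In particular, if $b_1(M)=4$, then $M$ is diffeomorphic to $T^4$.
\item[(2)] In all cases, either $M$ is diffeomorphic to a $T^2$-bundle over $T^2$, or $M$ is homeomorphic to a hyperelliptic surface and has a double or triple cover diffeomorphic to $T^4$.
\end{itemize}
\end{theorem}

The fixed-point analysis in \cite{C2} reduces the case $b_1=4$ to four cyclic actions. An isolated fixed point is of {\it type} $(1,b)$ if a generator of its isotropy group $\Z_m$ acts with eigenvalues $e^{2\pi i/m}$, $e^{2\pi ib/m}$. We say that a symplectic $\Z_n$-action on a Calabi-Yau $4$-manifold with $b_1=4$ has {\it type $n$} if its points of nontrivial isotropy are as follows.
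\begin{itemize}
\item $n=3$: nine fixed points of type $(1,1)$.
\item $n=4$: four fixed points of type $(1,1)$, and twelve points with isotropy $\Z_2$.
\item $n=5$: five fixed points of type $(1,2)$.
\item $n=8$: two fixed points of type $(1,3)$, two points of type $(1,3)$ with isotropy $\Z_4$, and twelve points with isotropy $\Z_2$.
\end{itemize}
In these cases we determine the action as well as the manifold.

\begin{theorem}\label{linear}
Every action of type $3$, $4$, $5$ or $8$ is smoothly conjugate to a linear action on a complex torus.
\end{theorem}

In \cite{C3}, Theorem 1.2, Chen found two classes of symplectic $4$-orbifolds with vanishing canonical class whose Calabi-Yau cover is a rational homology $T^4$. The deck actions have types $3$ and $5$, so Theorem \ref{linear} gives the following

\vspace{2mm}
\noindent{\bf Corollary:}\hspace{2mm}{\it A closed symplectic $4$-orbifold with vanishing canonical class, whose singular set consists of nine points $\frac13(1,1)$ or of five points $\frac15(1,2)$, is diffeomorphic to a linear quotient $T^4/\Z_3$ or $T^4/\Z_5$ respectively.}
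\vspace{2mm}

\noindent{\bf Remarks:} (1) We do not obtain the diffeomorphism type of $M$ in every case. What remains is $b_1(M)=2$ with $G=\Z_3$ or $\Z_4$ and only isolated points of nontrivial isotropy. There we prove only statement (2) of Theorem \ref{main}.

(2) The closest work since \cite{C2,C3} that we know is by Jo and Park \cite{JP}. They show that a symplectic $4$-orbifold with isolated singularities, vanishing canonical class and zero orbifold Euler number has a smooth finite cover. In the two cases of the Corollary they record the cover as a rational homology $T^4$. Homeomorphism types of symplectic Calabi-Yau $4$-manifolds were studied by Friedl and Vidussi \cite{FV} under hypotheses on $\pi_1$; we make no such hypothesis. The recent preprint \cite{OA} on Donaldson's hypersymplectic conjecture starts from a positive triple of closed $2$-forms, which is not available here, and we do not use it.

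\vspace{2mm}
We now describe the proof of Theorem \ref{linear}. The resolution of $M/G$ is compared with that of a linear quotient of the Albanese torus. We show that both carry a ruling with the same singular fibers, so that everything depends on a monodromy representation into the mapping class group of a marked sphere. For $n=4,8$ the sphere has four marked points and the problem is elementary.

For $n=3$ and $n=5$ the exceptional divisor comes from a line arrangement: the dual Hesse arrangement (cf. \cite{Hi}), and the sides and axes of a regular pentagon. Both satisfy more incidence conditions than a dimension count allows. Such arrangements cannot be isotoped to complex ones one line at a time, as smaller ones are in \cite{GS}; see \cite{C4} for this problem in the present context. We use two other arguments. For $n=5$, the monodromy is a relation among three mapping classes, which we classify by a comparison of angles in a CAT$(-1)$ completion of Teichm\"uller space. For $n=3$, we pass to large abelian covers of $M$. The $J$-holomorphic tori in $M$ force the rescaled fibers to converge to holomorphic curves in the Albanese torus, so the large covers are standard. We then descend to $M$ through a chain of triple covers.

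Several ingredients are borrowed. The CAT$(-1)$ space is due to Deligne--Mostow \cite{DM}, Thurston \cite{Th} and Allcock \cite{A1,A2}. Our treatment of $(-1)$-spheres relative to a divisor follows an idea of McDuff and Opshtein \cite{MO}. Large-scale isoperimetric estimates for $J$-curves in tori go back to Bangert \cite{Ban}, and the use of Betti number bounds on finite covers appears in \cite{FV,JP}.

The paper is arranged as follows. Section 2 compares $M$ with its Albanese torus. Section 3 constructs the rulings and shows that their monodromy determines the resolution. Section 4 proves that the monodromy is standard, and Section 5 deduces the main theorems.

\section{The Albanese map and the resolution}

In Sections 2--4, $G=\langle g\rangle$ acts on $(M,\omega)$ with type $n$, $o$ is a fixed point, and $\zeta=e^{2\pi i/n}$. We use the following results of \cite{Bau,Li,RS}. A symplectic Calabi-Yau $4$-manifold is either an integral homology $K3$ surface, or has Euler number zero, $2\leq b_1\leq 4$ and $b_2^+=b_1-1$. If $b_1=4$, its real cohomology ring is that of $T^4$.

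Put $\Lambda=H_1(M;\Z)/\text{Tor}$, $V=\Lambda\otimes\R$ and $T=V/\Lambda$. The equivariant Albanese map $\Phi:(M,o)\to(T,0)$ is an isomorphism on real cohomology, and so is every finite covering of $M$. For $g^k\neq 1$, the number of fixed points of $g^k$ equals its Lefschetz number $\det(1-g^k|V)$, which is therefore nonzero. Hence $\Lambda$ is a free $\Z[\zeta]$-module, and $V\cong T_oM$ as real $G$-modules.

We fix such an isomorphism and use it to make $T$ a complex torus. For each $n$, the pair $(T,G)$ is unique up to isomorphism. The invariant part of $H^2(T;\R)$ consists of $(1,1)$-classes and has $b^+=1$. Since $b_1(M/G)=0$, the resolution $M_G$ is rational; in particular, the space $M/G$ is simply connected.

\begin{lemma}\label{alb}
For each $g^k\neq 1$, the map $\Phi$ is a bijection between the fixed-point sets of $g^k$ in $M$ and in $T$. Moreover, $\Phi$ has degree $1$.
\end{lemma}

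\begin{proof}
Let $\Pi=\pi_1(M,o)\rtimes G$, and let $Q$ be a finite quotient of $\Pi$ through which $\Pi\to G$ factors. Then $Q$ acts on a finite cover $M'$ of $M$, whose deck group is the kernel of $Q\to G$. The deck group acts trivially on real cohomology, so the Lefschetz theorem gives:
\begin{equation}\label{fix}
\text{every element of $Q$ outside the deck group has a fixed point in $M'$.}
\end{equation}
Take $Q=(\Lambda/n\Lambda)\rtimes G$. The fixed-point set of $g^k$ in $T$ is identified with $\Lambda/(1-g^k)\Lambda$, and a fixed point of $(\lambda,g^k)$ is mapped to the class of $\lambda$. So the map of fixed-point sets is onto. Both sets have $\det(1-g^k)$ elements, which proves the first claim.

After an equivariant homotopy, $\Phi$ is our linear isomorphism near $o$. The rest of $\Phi^{-1}(0)$ consists of free orbits, so $\deg\Phi\equiv 1 \pmod n$. Suppose a prime $\ell$ divides $\deg\Phi$. Then $\ell\nmid n$. The spaces $M/G$ and $T/G$ are simply connected and have the same Euler number. Hence $H^2(M;\F_\ell)^G$ and $H^2(T;\F_\ell)^G$ have equal dimensions, and their cup product pairings are nondegenerate. The image of $\Phi^*$ is isotropic, so $\Phi^*$ kills a nonzero class
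$$u\in H^2(T;\F_\ell)^G=H^2(\Lambda\rtimes G;\F_\ell).$$
As $H^2(\Pi;\F_\ell)$ injects into $H^2(M;\F_\ell)$, the surjection $\Pi\to\Lambda\rtimes G$ lifts to the central $\Z_\ell$-extension defined by $u$. The lift is onto, because the extension does not split. The extension is polycyclic, hence residually finite. We thus obtain a quotient $Q$ as above whose deck group contains a central element $c$ of order $\ell$. Then $cg\in Q$ has order $\ell n$. By \eqref{fix} it fixes a point, whereas isotropy groups inject into $G$. This contradiction shows $\deg\Phi=\pm1$, and $n\geq 3$ gives $\deg\Phi=1$.
\end{proof}

Call the action {\it uniform} if $T_qM\cong T_oM$ as complex $G$-modules for every $q\in M^G$. We assume this through the end of Section 4, and show in Section 5 that it always holds.

Fix equivariant Darboux balls around the points of nontrivial isotropy. A $G$-invariant $\omega$-compatible almost complex structure $J$ is {\it admissible} if it is standard on these balls. Let $X$ be the minimal resolution of $M/G$ for these local complex structures. When $n=8$, we also blow up the node in each of the two chains $(-3,-3)$. Let $D=\cup D_i$ be the exceptional divisor. There is a symplectic form $\omega_X$ on $X$, K\"ahler over the balls and equal to $\omega$ elsewhere, which is compatible with every admissible $J$. The same resolution of $T/G$ is denoted by $(X_0,D_0)$. Lemma \ref{alb} and uniformity identify a neighborhood of $D$ with one of $D_0$.

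We have $H^2(X;\R)=H^2(M;\R)^G\oplus\bigoplus_i\R D_i$, and the canonical class $K$ lies in the span of the $D_i$. Let $h$ be the class $[\omega]$ in the first summand. It is positive on every $J$-curve not contained in $D$. Call a class {\it effective} if it is a nonnegative integral combination of irreducible $J$-curves. On a rational $4$-manifold, wall-crossing and Taubes' theorem show that if $L^2\geq K\cdot L$, then $L$ or $K-L$ is effective \cite{LL,Ta}. Since $h\cdot K=0$,
\begin{equation}\label{sw}
L^2\geq K\cdot L \text{ and } h\cdot L>0 \quad\Longrightarrow\quad L \text{ is effective.}
\end{equation}
By Riemann--Roch the same holds on $X_0$, with $h$ any invariant K\"ahler class of $T$.

\begin{lemma}\label{iso}
There is an isometry $\Psi:H^2(X_0;\Z)\to H^2(X;\Z)$ which matches the components of $D_0$ and $D$, preserves $K$, and for which $\Psi^{-1}(h)$ is a K\"ahler class of $T$. For $n=3,4$ it is induced by $\Phi^*$.
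\end{lemma}

\begin{proof}
As $\deg\Phi=1$, the map $\Phi^*$ and the identification of $D_0$ with $D$ define a rational isometry $\Psi$ preserving $K$. A line bundle $L_0$ on $X_0$ determines an equivariant line bundle on $T$. Its pull-back to $M$ has the same isotropy representations. So it descends to $X\setminus D$ and extends over $D$ as $L_0$ does over $D_0$, giving a line bundle with first Chern class $\Psi(c_1(L_0))$. Thus $\Psi$ is integral, and it is onto by unimodularity. One of $\pm\Psi^{-1}(h)$ is K\"ahler, and we must arrange the plus sign.

Let $n=5$ or $8$. The orthogonal complement of $D_0$ is an indefinite lattice of rank two, which is even since it is orthogonal to $K$. The lattice spanned by $D_0$ has discriminant $5^5$ or $2^{11}$ respectively. Its index in its primitive closure is
$$|H_1(X_0\setminus D_0)|=n\det(1-g)=25 \text{ or } 16.$$
So the complement has determinant $-5$ or $-8$, and it is $2(a^2+ab-b^2)$ or $2(a^2-2b^2)$. It contains a vector of square $2$. Composing $\Psi$ with the reflection in that vector changes the sign if necessary.

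Let $n=3$ or $4$, and suppose $-\Psi^{-1}(h)$ is K\"ahler. An elliptic curve through $0$ in $T$ is invariant, and gives a $(-1)$-curve $E_0\subset X_0$. By \eqref{sw}, $L=K-\Psi(E_0)$ is effective. The components outside $D$ lift to an invariant $J$-curve $Z\subset M$, whose class is primitive and has square zero. No component of $Z$ is rational, since $\Phi_*$ is injective on real homology. By adjunction, the components are then disjoint embedded tori of square zero.

Let $F$ be the $(-n)$-curve over a fixed point $q$. If $q\notin Z$, then $n$ divides $L\cdot F=n-2-E_0\cdot F$. So $Z$ contains at least six fixed points if $n=3$, and all four if $n=4$. The component through one of them is invariant, so its class is proportional to $[Z]$ because $b^+(M/G)=1$. By primitivity it is all of $Z$. But $\Z_3$ and $\Z_4$ have at most three and two fixed points on a torus, a contradiction.
\end{proof}

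For generic admissible $J$, the index formula and adjunction show that every irreducible $J$-curve of negative square outside $D$ is an embedded $(-1)$-sphere.

\begin{lemma}\label{exc}
Let $J$ be generic. For each $(-1)$-curve $E_0\subset X_0$ not contained in $D_0$, the class $E=\Psi(E_0)$ is represented by an embedded $J$-sphere.
\end{lemma}

\begin{proof}
By \eqref{sw}, $E=\sum m_jC_j+\sum k_iD_i$ is effective. Since $E^2=-1$ and $E\cdot D_i\geq0$, some $C=C_j\not\subset D$ has $E\cdot C<0$. Then $C^2<0$, so $C$ is a $(-1)$-sphere. The class $\Psi^{-1}(C)$ is effective on $X_0$ and meets $E_0$ negatively, so $\Psi^{-1}(C)-E_0$ is effective. The class $E-C$ is effective too. Pairing with $h$ shows that both are supported on the exceptional divisors. The $D_i$ are linearly independent, so $E=C$.
\end{proof}

\section{Rulings and their monodromy}

\subsection{The holomorphic models}
We shall use four rulings $\pi_0:X_0\to\P^1$, each with finitely many {\it special} fibers. Let $\CC_0$ be the union of $D_0$ and the special fibers. In each case $\CC_0$ has normal crossings, every component of a special fiber lies in $D_0$ or is a $(-1)$-curve, and the other fibers are irreducible and transverse to $D_0$.

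Each construction gives a rational surface with a divisor. Contracting the divisor gives an orbifold with numerically trivial canonical class, orbifold Euler number zero, and a smooth $\Z_n$-cover. For $n=3,5$ this is the canonical cover. By the classification of surfaces, the cover is abelian or hyperelliptic. The second possibility is excluded by the Lefschetz number, which is $9$ or $5$ for a generator when $n=3$ or $5$, and $16$ for the involution when $n=4,8$. So the surface we construct is $X_0$.

\vspace{1.5mm}
\noindent{\bf (I) $n=4,8$.} Let $\beta:\P^1\to\overline{M}_{0,4}$ have degree $4$. For $n=4$, take ramification $(2,2)$ over each of the three boundary points. For $n=8$, take the Chebyshev map, with ramification $(2,1,1)$, $(2,2)$, $(4)$ over $12|34$, $14|23$, $13|24$. Pull back the universal curve and resolve it minimally. There are four disjoint sections $S_i$ of square $-4$, whose sum is numerically $-2K$. There are six special fibers; the one at a point of ramification index $m$ is a chain of $m-1$ $(-2)$-curves between two $(-1)$-curves.

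The divisor $D_0$ consists of the $S_i$ and the $(-2)$-curves. For $n=8$ we add the $(-1)$-curve meeting $S_1,S_2$ in one fiber with $m=1$, and the one meeting $S_3,S_4$ in the other. To define the cover, send the meridians of the $S_i$ to $1,1,1,1\in\Z_4$, or to $1,3,1,3\in\Z_8$. Send those of the chain of three $(-2)$-curves to $6,4,2$, starting on the side of $S_1$, and all others to $n/2$. These values satisfy the relation imposed by each section and each fiber component.

\vspace{1.5mm}
\noindent{\bf (II) $n=3$.} In $\P^1\times\P^1$ with coordinates $(t,w)$, take the nine curves $t^3=1$, $w^3=1$, $w^3=t^3$, and blow up their eleven triple points. We get nine disjoint $(-3)$-curves with sum $-3K$. The ruling is $t$. Six of the curves are sections. There are five special fibers: a $(-3)$-curve with three $(-1)$-curves over each point $t^3=1$, and two $(-1)$-curves over each of $t=0,\infty$.

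\vspace{1.5mm}
\noindent{\bf (III) $n=3$.} The map $\tau(t,w)=(\zeta t,\zeta^2w)$ acts on the preceding surface. It permutes the nine curves freely and has six fixed points, all of type $(1,1)$, lying over $t=0,\infty$. The minimal resolution of the quotient is again $X_0$, now ruled by $t^3$. Two components of $D_0$ are trisections, and there are three special fibers.

\vspace{1.5mm}
\noindent{\bf (IV) $n=5$.} In $\P^2$ take the lines $A_j=\{w=\zeta^{-j}u+\zeta^jv\}$ and $B_j=\{u=\zeta^{2j}v\}$, $j\in\Z_5$. The line $B_j$ contains $A_{j+1}\cap A_{j-1}$ and $A_{j+2}\cap A_{j-2}$. Blow up these ten points and $(0:0:1)$. We get five chains $A_j\cup B_j$ of type $(-3,-2)$, with $-5K=\sum(2A_j+B_j)$. The map $\tau=\text{diag}(\zeta,\zeta^{-1},1)$ permutes the chains and has four fixed points, all of type $(1,2)$. The minimal resolution of the quotient is $X_0$, ruled by $(u/v)^5$. There is one horizontal curve in $D_0$, of degree five, and there are three special fibers. The local monodromy at $0$ and at $\infty$ is conjugate to $\delta^2$, where $\delta$ rotates a regular pentagon of marked points by $2\pi/5$. At $1$ it is a product $t_at_b$ of Dehn twists along two disjoint curves.

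\vspace{1.5mm}
Let $S$ be a general fiber, marked by its intersection with $D_0$. Let $\Mod(S)$ be its mapping class group, taken to be the pure group in case (I).

\begin{lemma}\label{ext}
Let $W=\pi_0^{-1}(\Delta)$ be a neighborhood of a special fiber, with local monodromy $\mu$. Up to a power of $\mu$, every element of $\Mod(S)$ commuting with $\mu$ is induced by a diffeomorphism of $(W,W\cap D_0)$ which covers the identity of $\Delta$ and is holomorphic near the critical points of $\pi_0$.
\end{lemma}

\begin{proof}
In case (I), the centralizer is generated by the twist along the vanishing cycle. It is realized fiberwise near a circle on an end component.

The reduced special fibers in the other cases are stable marked curves, and $\mu$ is the product of the twists along the vanishing cycles. An element of the centralizer permutes these cycles. So it is represented by a diffeomorphism of the special fiber which, near the nodes, respects coordinates with $\pi_0=uv$. Extend it to $W$ using these coordinates near the nodes and a trivialization elsewhere. A vertical component of $D_0$ is the only component of its fiber with more than one node, so it is preserved.

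For the nonreduced fibers in (IV), the centralizer is $\langle\mu\rangle$. For those in (III), $W$ is the resolved quotient of the family $uv=t$, with marked points $u^3=1$ and $v^3=1$, by $(u,v)\mapsto(\zeta^2u,\zeta^2v)$. An element of the centralizer preserves the vanishing cycle. If it preserves the two sides, it is a rotation on each. So the centralizer is generated by $\mu$ and the holomorphic maps $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ and $(u,v)\mapsto(v,u)$.
\end{proof}

\subsection{Rulings on $X$}
Fix one of the four models and a generic admissible $J$. By Lemma \ref{exc}, $\Psi$ takes the components of $\CC_0$ to those of a configuration $\CC\supset D$ of $J$-spheres.

\begin{lemma}\label{rul}
After a small isotopy of the components of $\CC$, there are an $\omega_X$-tame $J'$ and a $J'$-holomorphic identification of a neighborhood of $\CC$ with one of $\CC_0$. There is a smooth map $\pi:X\to\Sigma\cong S^2$ with $J'$-holomorphic fibers which agrees with $\pi_0$ near the special fibers and is a bundle of marked spheres elsewhere.
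\end{lemma}

\begin{proof}
Since $J$ is integrable near $D$, small local translations of the $(-1)$-spheres remove tangencies and triple points. By \cite{Go}, Lemma 2.3, we can then make all crossings $\omega_X$-orthogonal. Now $\CC$ and $\CC_0$ have the same plumbing graph. Choose a diffeomorphism of neighborhoods which preserves all orientations and takes the $\omega_X$-normal bundles of the components to complex normal bundles. The pulled-back complex structure is tame near $\CC$; extend it to $J'$.

The fiber class $f$ is now represented by an embedded symplectic sphere of square zero. Hence some $J'$-curve of class $f$ passes through each point \cite{McD}. If the point is off the special fibers, the component through it has zero intersection with $f$, so it misses the special fibers. As in $X_0$, the classes orthogonal to all components of special fibers are the integer multiples of $f$. So this component is the whole curve, and it is embedded by adjunction. By automatic transversality \cite{HLS}, these spheres fiber the complement of the special fibers.

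That complement has finitely generated fundamental group and one end for each special fiber. So the base is a closed surface $\Sigma$ minus finitely many points, and $\Sigma\cong S^2$ because $X$ is simply connected. By positivity of intersections, each horizontal component of $D$ is a branched cover of $\Sigma$. It is a sphere, with the same degree and the same ramification over the special points as in the model. By Riemann--Hurwitz it is transverse to all other fibers.
\end{proof}

Let $\Sigma^\circ$ be $\Sigma$ minus the special points, and let $\rho:\pi_1(\Sigma^\circ)\to\Mod(S)$ be the monodromy. Its local conjugacy classes are those of the model monodromy $\rho_0$. It depends only on the pair $(X,\CC)$. Indeed, it is the outer action for the extension
$$1\to\pi_1(S)\to\pi_1(X\setminus\CC)\to\pi_1(\Sigma^\circ)\to1,$$
whose kernel is normally generated by the meridians of the horizontal curves.

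In cases (II) and (III), distinct components of $\CC$ have intersection number at most one, and no three meet pairwise. So the original $J$-holomorphic configuration already has normal crossings. In case (II), the proof of Lemma \ref{rul} also applies to $J$ itself. It gives a continuous map $X\to S^2$ with $J$-holomorphic fibers and monodromy $\rho$.

We call $\rho$ {\it standard} if it is carried to $\rho_0$ by orientation-preserving diffeomorphisms of the bases and of the marked fibers, the former matching special fibers with isomorphic neighborhoods. In case (I) the sections must keep their labels. In the other cases the local monodromy determines the neighborhood, so the matching is automatic.

\begin{proposition}\label{glue}
If $\rho$ is standard, there is a diffeomorphism $\Theta:(X,D)\to(X_0,D_0)$ taking fibers to fibers and preserving all orientations. If $n=3$, then moreover $\omega_X$ is joined to the pull-back of a K\"ahler form by a path of symplectic forms for which $D$ is symplectic.
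\end{proposition}

\begin{proof}
The monodromy gives an isomorphism of the bundles of marked spheres outside discs around the special points. Over a boundary circle, it differs from the identification of neighborhoods by an automorphism of the mapping torus. On a fiber, this automorphism commutes with the local monodromy. By Lemma \ref{ext}, and by twisting the base along the circle, we can make it isotopic to the identity on one fiber. The identity component of the diffeomorphism group of $S$ is contractible, so it is then fiberwise isotopic to the identity. Hence the pieces glue to $\Theta$, which is holomorphic near the critical points of $\pi$.

For $n=3$, the isotopy in Lemma \ref{rul} need not move $D$. Let $\omega_1$ be the pull-back of a K\"ahler form and $\nu$ an area form on $\Sigma$. Both $\omega_X$ and $\omega_1$ are positive on the fibers and on $D$, and tame $J'$ near the critical points. As in Thurston's construction, $\omega_X+c\pi^*\nu$ and $\omega_1+c\pi^*\nu$ are symplectic for all $c\geq0$, and for large $c$ so is the segment between them. All these forms are positive on $D$.
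\end{proof}

\section{Rigidity of the monodromy}

\subsection{The cases $n=4$ and $n=8$}

\begin{proposition}\label{p48}
In case {\rm(I)} the monodromy is standard.
\end{proposition}

\begin{proof}
The cross-ratio of the four sections maps $\Sigma$ minus six discs to a pair of pants. On the boundary it is an orientation-preserving covering of degree $4$. We use Kneser's classical argument. Cut the pair of pants into two hexagons along three arcs, and make the map transverse to them. Their preimage contains twelve proper arcs. Cutting along these gives a surface of Euler number $8$ with $48$ corners. Each of its boundary circles has a positive multiple of six corners, so it consists of eight hexagons. The map is therefore homotopic to a covering, relative to the boundary.

This covering has the same ramification data as $\beta$, and these data determine the covering. For $n=8$, the Chebyshev map has a deck involution exchanging its two unramified points over $12|34$. So the special fibers can be matched as required.
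\end{proof}

\subsection{The case $n=5$}
Here $S$ has five marked points. Let $\B$ be the complex hyperbolic plane, with sectional curvatures in $[-4,-1]$, and let $\phi=(1+\sqrt5)/2$. We use the following facts about the weights $(\frac25,\dots,\frac25)$ from \cite{DM,Th}.

The Teichm\"uller space $\T$ of $S$ is the universal cover of the complement in $\B$ of a locally finite family of complex geodesics, called {\it mirrors}. Mirrors meet only in orthogonal pairs, at points called {\it vertices}. The covering is equivariant for a homomorphism $\Mod(S)\to PU(2,1)$, whose image is transitive on mirrors and on vertices. A half twist acts as a complex reflection in a mirror through the angle $\pi/5$. Let $\hat\T$ be the metric completion of $\T$. Its points over the vertices correspond to the pairs $\{a,b\}$ of disjoint essential curves in $S$. Near such a point, $t_at_b$ is the lift of the scalar rotation through $2\pi/5$.

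By Allcock's theorem, the completed universal cover of the complement of an orthogonal arrangement in $\B$ is CAT$(-1)$ (\cite{A1}; \cite{A2}, Theorem 1.3). Thus $\hat\T$ is CAT$(-1)$.

Let $e_1,\dots,e_5$ be unit normals to the mirrors of the sides of the regular pentagon. The braid relations give $\langle e_j,e_{j+2}\rangle=0$ and $|\langle e_j,e_{j+1}\rangle|=|1-e^{\pi i/5}|^{-1}=\phi$. Since the Gram matrix has rank at most $3$, we may normalize so that $\langle e_j,e_{j+1}\rangle=-\phi$. Then $\delta$ acts by $e_j\mapsto e_{j+1}$. Its eigenvalues are $1,\zeta^{\pm2}$, and its fixed point is $P=\frac1{\sqrt5}\sum e_j$. Every mirror is $e^\perp$ for a unit vector $e\in\sum\Z[\zeta]e_j$. Define $r_0,r_1>0$ by
$$\sinh^2r_0=\phi,\qquad \sinh^2r_1=1/\sqrt5 .$$

\begin{lemma}\label{dist}
A vertex has distance at least $r_0$ from each mirror not containing it. The point $P$ has distance at least $r_1$ from each mirror.
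\end{lemma}

\begin{proof}
Write $'$ for the Galois conjugation $\sqrt5\mapsto-\sqrt5$. The conjugate Gram matrix is positive semidefinite, so it satisfies the Cauchy--Schwarz inequality. A totally positive element of $\Z[\phi]$ of norm less than $3$ is an even power of $\phi$.

The vertex $N=e_1+\phi^{-1}e_2+e_3$ has $\langle N,N\rangle=-\phi$. Suppose $c=|\langle e,N\rangle|^2\in\Z[\phi]$ is nonzero. Then $c'\leq\phi^{-1}$, so $c\geq\phi$. If $c<\phi^2$, its norm is less than $\phi$, so $c$ is an even power of $\phi$, which is impossible. Hence $\sinh^2d(N,e^\perp)=c/\phi\geq\phi$.

Next, $\langle P,e_j\rangle=-1$ and $\langle P,P\rangle=-\sqrt5$. The point $P$ lies on no mirror, so $c=|\langle e,P\rangle|^2\in\Z[\phi]$ is nonzero, and $c'\leq\sqrt5$. If $c<1$, it is a negative even power of $\phi$, and then $c'\geq\phi^2>\sqrt5$. Hence $\sinh^2d(P,e^\perp)=c/\sqrt5\geq1/\sqrt5$.
\end{proof}

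\begin{proposition}\label{p5}
Up to simultaneous conjugation, there is only one pair $x,z\in\Mod(S)$ such that $z$ has the form $t_at_b$, and $x$ and $y=(zx)^{-1}$ are conjugate to $\delta^2$. Consequently, in case {\rm(IV)} the monodromy is standard.
\end{proposition}

\begin{proof}
We may assume $x=\delta^2$. Let $\hat P,\hat Q\in\T$ be the fixed points of $x,y$. These elements turn every tangent vector at their fixed points through $72^\circ$. Let $\hat N\in\hat\T$ correspond to $\{a,b\}$, and let $N\in\B$ be its image.

\vspace{1.5mm}
{\bf Step 1:} {\it $d(\hat N,\hat P)<r_0+r_1$.}

Suppose not. Let $q\in[\hat N,\hat P]$ be at distance $r_0$ from $\hat N$, and let $s=d(q,\hat P)\geq r_1$. Then $\cosh s\geq1.203$ and $\sinh s\geq0.6687$. By Lemma \ref{dist}, the open ball of radius $r_0$ about $N$ meets only the two mirrors through $N$. So $\hat N,q,zq$ span the lift of an isosceles triangle in a complex geodesic, where the curvature is $-4$. Its legs are $r_0$ and its apex angle is $72^\circ$. Solving this triangle gives $\cosh d(q,zq)=\phi^2$ and base angles $18^\circ$. Therefore
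$$\angle_q(\hat P,zq)\geq162^\circ,\qquad \angle_{zq}(z\hat P,q)\geq162^\circ .$$

We now use the hyperbolic laws of cosines and sines in comparison triangles, whose angles are at least the actual ones. In the triangle $\hat P,q,zq$, the side $u=d(\hat P,zq)$ satisfies
$$\cosh u\geq2.618\cosh s+2.301\sinh s\geq4.688 .$$
Hence $\sinh u\geq4.58$ and $\sinh u\geq4.9\sinh s$. Since $\sinh d(q,zq)<2.42$, the angles at $zq$ and $\hat P$ are at most
$$\arcsin\frac{\sin18^\circ}{4.9}<3.7^\circ \quad\text{and}\quad \arcsin\frac{2.42\sin18^\circ}{4.58}<9.5^\circ .$$
So the triangle $\hat P,zq,z\hat P$ has angle at least $158.3^\circ$ at $zq$. Its side $v=d(\hat P,z\hat P)$ satisfies
$$\cosh v\geq4.688\cosh s+4.254\sinh s\geq8.48,\qquad \sinh v\geq8.9\sinh s .$$
Its angle at $\hat P$ is at most $\arcsin(\sin21.7^\circ/8.9)<2.4^\circ$. Adding, we get $\angle_{\hat P}(\hat N,z\hat P)<11.9^\circ$. The same argument gives $\angle_{\hat P}(\hat N,z^{-1}\hat P)<11.9^\circ$.

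Now $y^{-1}\hat P=z\hat P$ and $y\hat P=x^{-1}z^{-1}\hat P$. The isosceles triangles $\hat Q,\hat P,y^{\pm1}\hat P$ have base $v$ and apex angle $72^\circ$. Their base angles are at most $\arcsin(\cos36^\circ/\cosh(v/2))<21.9^\circ$. Consider in turn the directions from $\hat P$ to
$$\hat N,\quad z\hat P,\quad \hat Q,\quad x^{-1}z^{-1}\hat P,\quad x^{-1}\hat N .$$
The triangle inequality for angles gives
$$72^\circ=\angle_{\hat P}(\hat N,x^{-1}\hat N)<2(11.9^\circ+21.9^\circ)=67.6^\circ,$$
a contradiction.

\vspace{1.5mm}
{\bf Step 2:} {\it $N$ determines $z$.}

By Step 1, $[\hat N,\hat P]$ is covered by the open balls of radii $r_0$ and $r_1$ about its ends. The second ball lies in $\T$. In the first, the geodesic is the lift of a radial segment, which is not contained in a mirror because it enters the second ball. So $[\hat P,\hat N]$ is the lift, starting at $\hat P$, of a segment $[P,N]$ whose interior misses the mirrors. Thus $N$ determines $\hat N$, and $\hat N$ determines $z$.

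\vspace{1.5mm}
{\bf Step 3:} {\it $N$ is unique up to the action of $\langle x\rangle$.}

Represent $x$ by the matrix with eigenvalue $1$ on $P$ and other eigenvalues $\zeta^{\pm1}$, so that $\tr x=\phi$. Represent $z$ by the matrix which is $\bar\zeta$ on $N$ and $1$ on $N^\perp$. Both are defined over $\Q(\zeta)$. Then $zx$ is conjugate to $cx^{-1}$ for a scalar $c$ with $c^3=\bar\zeta$ and $c\phi\in\Q(\zeta)$. Hence $c=\zeta^{-2}$.

Normalize $\langle N,N\rangle=-1$, and let $s_\pm\geq0$ be the squared norms of the components of $N$ in the $\zeta^{\pm1}$-eigenspaces of $x$. Then
$$\zeta^{-2}\phi=\tr(zx)=\phi+(\bar\zeta-1)\bigl(1+(1-\zeta)s_++(1-\bar\zeta)s_-\bigr).$$
The only real solution is $s_+=\phi$, $s_-=0$. So $N$ lies at distance $r_0$ from $P$ on a complex geodesic $\ell$ which depends only on $x$, and which $x$ rotates through $72^\circ$.

Let $N'$ be another such vertex. After applying a power of $x$, the angle $\angle_P(N,N')$ is at most $36^\circ$. Then
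$$\sinh d(N,N')\leq\sinh(2r_0)\sin18^\circ=\sinh r_0 .$$
If $N'\neq N$, one of the mirrors through $N'$ misses $N$. By Lemma \ref{dist}, $N'$ is the point of that mirror closest to $N$. So $[N,N']$ is orthogonal to it, and $\ell$ is the other mirror through $N'$. This is impossible, since $P\in\ell$.
\end{proof}

\subsection{The case $n=3$}
Call $M$ {\it standard} if $(X,D,\omega_X)$ satisfies the conclusions of Proposition \ref{glue}. Given an invariant sublattice of finite index in $\Lambda$, we lift the action to the corresponding cover of $M$ so that it fixes a point over $o$. The lifted action is again uniform of type $3$. We lift the Darboux balls as well.

\begin{lemma}\label{def}
Suppose $M$ is standard and $J$ is admissible. Then every configuration $\CC\supset D$ of embedded $J$-spheres with the intersection pattern of {\rm(II)} has standard monodromy.
\end{lemma}

\begin{proof}
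The $(-1)$-spheres persist under small changes of $J$, so we may assume $J$ generic. Along the path of symplectic forms, choose a generic path $J_s$ of tame structures for which $D$ is holomorphic, from $J$ to the complex structure of $X_0$. Indices are even, so for $s<1$ every irreducible curve of negative square outside $D$ is a $(-1)$-sphere. This also holds for $s=1$, by adjunction and because $T$ contains no rational curve.

Let $E$ be the class of a $(-1)$-sphere of $\CC$. The set of $s$ for which $E$ has an embedded representative is open. It is also closed. Indeed, as in Lemma \ref{exc}, a Gromov limit contains a $(-1)$-sphere $C$ with $E\cdot C<0$. This sphere persists for nearby $s$, so $C=E$ by positivity of intersections. The configuration has normal crossings throughout, so it is isotopic to a holomorphic one.

In the holomorphic configuration, contract fiber components so that the three sections corresponding to $w^3=1$ become constant sections of $\P^1\times\P^1$. The other three become graphs of M\"obius maps. The intersection pattern prescribes their values at three points, and so they are $w=\zeta^jt$. This is the model (II).
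\end{proof}

\begin{lemma}\label{desc}
Let $M'\to M$ be the cover given by an invariant sublattice of index $3$. If $M'$ is standard, then so is $M$.
\end{lemma}

\begin{proof}
All such sublattices are equivalent under $GL_2(\Z[\zeta])$. So we may identify the covering of the linear quotient orbifolds with the quotient by $\tau$ in (III). Take the configuration $\CC\subset X$ of type (III) for a generic $J$, with monodromy $\rho$. Over each of its $(-1)$-spheres, the covering $M'/G\to M/G$ is determined by the local monodromies at $D$, which agree with those of the model. So $\CC$ lifts to a configuration of type (II) in $X'$. Its monodromy is the restriction of $\rho$ to a normal subgroup $\Pi'\subset\pi_1(\Sigma^\circ)$ of index three. By Lemma \ref{def}, we may assume that $\rho|_{\Pi'}$ is the model monodromy of (II). Let $\Gamma'$ be its image.

The fibers of (II) carry the quadratic differentials
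$$\frac{w\,dw^2}{(w^3-1)(w^3-t^3)},$$
whose poles are the six marked points. They are pulled back by $w\mapsto w^3$ from the spheres marked at $0,\infty,1,t^3$. Hence the universal cover of the base $\{t\neq0,\infty,\ t^3\neq1\}$ is a Teichm\"uller disc in the Teichm\"uller space of $S$, with $\Gamma'$ acting as the deck group (cf. \cite{V}). The normalizer of $\Gamma'$ permutes the axes of the pseudo-Anosov elements of $\Gamma'$. So it preserves this disc and acts holomorphically on the base.

If $\gamma\notin\Pi'$, then $\rho(\gamma)$ normalizes $\Gamma'$. The induced automorphism of the base fixes $0,\infty$ and permutes the other three punctures cyclically, so it is $t\mapsto\zeta^{\pm1}t$. Thus the images of $\rho$ and of the model monodromy $\rho_0$ of (III) act on the disc as the same Fuchsian group. This identifies $\pi_1(\Sigma^\circ)$ with the fundamental group of the model base, preserving the peripheral structure. Under this identification $\rho(\gamma)=\epsilon(\gamma)\rho_0(\gamma)$, where $\epsilon(\gamma)$ fixes the disc pointwise and is trivial for $\gamma\in\Pi'$.

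The class $\epsilon(\gamma)$ is an automorphism of a general marked fiber, and preserves each of the triples $w^3=1$ and $w^3=t^3$. So it is a rotation $w\mapsto\zeta^jw$, which turns both triples in the same direction. For $\gamma\notin\Pi'$, the class $\rho_0(\gamma)$ turns them in opposite directions. If $\epsilon(\gamma)\neq1$, then $\rho(\gamma)$ fixes one triple pointwise, and the corresponding trisection in $D$ is disconnected. As this is false, $\rho=\rho_0$, and Proposition \ref{glue} applies.
\end{proof}

Fix a generic admissible $J$ on $M$. The next lemma is the source of rigidity in the limit.

\begin{lemma}\label{thom}
For every elliptic curve $R_0\subset T$ through $0$ and every $\varepsilon>0$, the class $\Phi^*[R_0]$ contains a closed form $\theta$ with $\theta\geq-\varepsilon\omega$ on all $J$-complex lines.
\end{lemma}

\begin{proof}
The curve $R_0$ contains three fixed points and gives a $(-1)$-curve in $X_0$. The $J$-sphere provided by Lemma \ref{exc} lifts to an embedded $J$-torus $R\subset M$ of square zero in the class $\Phi^*[R_0]$. Choose a complex-valued submersion $w$ near $R$, with zero set $R$, such that $dw$ is complex linear along $R$. For unit vectors $\xi$ we have $dw(J\xi)=i\,dw(\xi)+O(|w|)$. So the Euclidean area form satisfies $w^*dA(\xi,J\xi)\geq-c|w|^2$ for a constant $c>0$. Since $|w|^{-2}$ is not integrable at $0$, there is a function $\varrho\geq0$ of small support and integral one with $c|w|^2\varrho(w)\leq\varepsilon$. Take $\theta=w^*(\varrho\,dA)$.
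\end{proof}

Let $\lambda=3^k$, and let $M_k\to M$ be the cover given by $\lambda\Lambda$, with the lifted metric. Its Albanese map $\Phi_k:M_k\to V/\lambda\Lambda\cong T$ is $O(1/\lambda)$-Lipschitz. Choose generic admissible structures $J_k$ on $M_k$ whose $C^\infty$-distance from the lift of $J$ tends to zero.

The $J_k$-holomorphic ruling of type (II) lifts to a family of invariant curves $C_t\subset M_k$, $t\in\Sigma$. The model lifts to a pencil of curves $C^0_s\subset T$, $s\in\P^1$, of square $6$. In both families the six sections correspond to six base points, and the nonspecial members are smooth of genus $4$. The map $\Phi_k$ matches the base points.

\begin{lemma}\label{lim}
Every sequence $\Phi_k(C_{t_k})$, $k\to\infty$, has a subsequence converging in the Hausdorff metric to some $C^0_s$. If each $C_{t_k}$ is the special member corresponding to $C^0_{s_j}$, then $s=s_j$.
\end{lemma}

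\begin{proof}
The curves $C_k=C_{t_k}$ have area $O(\lambda^2)$. So the integral cycles $Z_k=\Phi_{k*}C_k$ have bounded mass, and a subsequence converges to an integral cycle $Z$ homologous to the $C_s^0$. Write any closed $2$-form on $M$ as $\alpha=\Phi^*\alpha_0+d\eta$, with $\alpha_0$ constant. For $\psi\in C^\infty(T)$, Stokes' theorem gives
\begin{equation}\label{hom}
\lambda^{-2}\int_{C_k}(\psi\circ\Phi_k)\,\alpha=Z_k(\psi\alpha_0)+O(1/\lambda).
\end{equation}

Apply \eqref{hom} to $\omega$ and to the form $\theta$ of Lemma \ref{thom}. Let $k\to\infty$ and then $\varepsilon\to0$. We find that the measure $Z\wedge\theta_0$ is nonnegative, where $\theta_0$ is the constant form dual to $R_0$. The directions of elliptic curves are dense among complex lines. So at almost every point of $Z$, every complex linear functional has nonnegative Jacobian on the oriented tangent plane. On a totally real plane, complex linear functionals restrict to all real linear maps to $\C$. Hence the tangent planes of $Z$ are positively oriented complex lines. By King's theorem \cite{K}, a closed integral current with this property is an effective divisor.

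We claim that $\Phi_k(C_k)$ converges to the support of $Z$. Work with the unscaled Albanese map to $V/\lambda\Lambda$. Let $A(r)$ be the area of the part of $C_k$ lying over the ball of radius $r$ about the image of one of its points. Let $l(r)$ be the length of the boundary of that part. We have $l\leq cA'$ by the coarea formula. Writing $\omega=\Phi^*\omega_0+d\eta$ and using the isoperimetric inequality in $V$, we get $A\leq c(l^2+l)$. By monotonicity for $J$-curves, $A$ is bounded below at a fixed radius $r_*$. Integrating, $A(r)\geq c'r^2$ for $r_*\leq r\leq c''\lambda$, with positive constants independent of $k$. By \eqref{hom} for $\omega$, every limit of points of $\Phi_k(C_k)$ lies in the support of $Z$. The reverse inclusion is clear.

In particular, $Z$ contains the six base points. Since $Z\cdot C^0_s=6$, it is smooth and reduced at these points and meets a general $C^0_s$ nowhere else. So each component of $Z$ lies in a member of the pencil. As $Z^2>0$, the divisor $Z$ is ample, hence connected. Different members meet only at the base points, so $Z$ lies in a single member. Each component of that member contains a base point lying on no other component. So $Z$ is the whole member.

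For the last statement, apply the same convergence argument to one component of the special member. The limit is an effective divisor in the primitive class of the corresponding elliptic component of $C^0_{s_j}$, and passes through the same fixed points. So it is that component, and $s=s_j$.
\end{proof}

\begin{proposition}\label{p3}
Every uniform action of type $3$ is standard.
\end{proposition}

\begin{proof}
The cover $M_k\to M$ is a composition of $2k$ covers as in Lemma \ref{desc}. So it suffices to show that the ruling (II) for $M_k$ has standard monodromy when $k$ is large.

The map $s\mapsto C_s^0$ is a topological embedding for the Hausdorff metric. By Lemma \ref{lim} and a partition of unity, there is a continuous map $\sigma:\Sigma\to\P^1$ such that $\Phi_k(C_t)$ is $o(1)$-close to $C^0_{\sigma(t)}$, uniformly in $t$. It sends each special point $t_j$ close to $s_j$.

\vspace{1.5mm}
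{\bf Claim:} {\it Let $Y\subset\P^1$ be compact and connected, with an open neighborhood $Y^+$. For large $k$, the set $\sigma^{-1}(Y)$ lies in a single component of $\sigma^{-1}(Y^+)$.}
\vspace{1.5mm}

To see this, remove from $\bigcup_{s\in Y}C^0_s$ small balls about the base points. The remaining set $O$ is connected. Each $C_t$ with $\sigma(t)\in Y$ contains a point whose image is $o(1)$-close to $O$. The $\Lambda$-cover of $M$ is connected and maps properly and equivariantly onto $V$. So two points of $M_k$ whose images are within $1/\lambda$ can be joined by a path whose image has diameter $O(1/\lambda)$. Hence any two of our points can be joined by a path whose image stays $o(1)$-close to $O$. The projection of this path to $\Sigma$ lies in $\sigma^{-1}(Y^+)$, which proves the Claim.

Choose small concentric discs $U_j\Subset U_j^+$ about the five points $s_j$. Apply the Claim to $\overline{U}_j$ and to $\P^1\setminus U_j^+$, with disjoint neighborhoods. Then $\sigma^{-1}(\overline{U}_j)$ lies in a compact connected subsurface of $\Sigma$, one of whose complementary components contains $\sigma^{-1}(\P^1\setminus U_j^+)$. Filling in the other complementary components, we obtain disjoint discs $\Delta_j\ni t_j$ with
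$$\sigma^{-1}(U_j)\subset\Delta_j\subset\sigma^{-1}(U_j^+).$$

Let $t\in\Sigma'=\Sigma\setminus\bigcup\text{int}\,\Delta_j$. For large $k$, the set $\Phi_k(C_t)$ lies in a tubular neighborhood of the smooth curve $C^0_{\sigma(t)}$. Nearest-point projection gives an equivariant map $C_t\to C^0_{\sigma(t)}$, depending continuously on $t$ and matching the base points. The two curves are homologous in $T$, so this map has degree one. Both have genus $4$, so it is a homotopy equivalence.

We thus obtain isomorphisms of the orbifold fundamental groups of the quotient spheres. Each such isomorphism is induced by a homeomorphism of marked spheres, unique up to isotopy \cite{MH}. Therefore $\rho=\rho_0\circ\sigma_*$ on $\pi_1(\Sigma')$, up to conjugation.

The local monodromies of $\rho$ and $\rho_0$ are conjugate positive multitwists. So $\sigma(\partial\Delta_j)$ winds exactly once around $s_j$. Hence $\sigma$ is a map of degree one between five-holed spheres. It is onto on fundamental groups, and so is an isomorphism of these free groups of rank four, preserving the peripheral classes. Such an isomorphism is induced by a homeomorphism, so $\rho$ is standard.
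\end{proof}

\section{Proofs of the main theorems}

\noindent{\bf Proof of Theorem \ref{linear}:}

\vspace{1.5mm}
Suppose first that the action is uniform. Propositions \ref{glue}, \ref{p48}, \ref{p5} and \ref{p3} give a diffeomorphism $\Theta:(X,D)\to(X_0,D_0)$. It respects the homomorphisms to $G$ which define the covers of $X\setminus D$ and $X_0\setminus D_0$. For $n=3,4,5$, this is because the value on a meridian depends only on the self-intersection of the curve. For $n=8$, the four sections keep their labels and their meridians generate $H_1$.

So $\Theta$ lifts to an equivariant diffeomorphism between the complements in $M$ and $T$ of small balls about the points of nontrivial isotropy. Every diffeomorphism of a lens space is isotopic to an isometry \cite{Bo,HR}. Hence the lift extends equivariantly over the balls, and the action is linear.

Under this diffeomorphism, $[\omega]$ becomes an invariant class on $T$ of positive square. It is positive on the lift of a fiber of the ruling, so it is K\"ahler. Consequently, the eigenvalues of $g$ on $T_oM$ are the eigenvalues of $g^*$ on those eigenspaces in $H^1(M;\C)$ where the Hermitian form
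$$i\int_M\eta\wedge\bar\eta\wedge\omega$$
is positive.

Now take any action of type $n$, and let $q\in M^G$. Let $M'$ be the cover given by $(1-g)\Lambda$, and let $g_q$ be the lift of $g$ fixing a point over $q$. It commutes with the deck group, so it fixes all $\det(1-g)$ points over $q$. By the Lefschetz theorem it has no other fixed points. Thus $g_q$ generates a uniform action of type $n$. We apply the preceding paragraph to it, using $H^*(M';\C)=H^*(M;\C)$. The eigenvalues of $g$ on $T_qM$ are therefore determined by $g^*$ and $[\omega]$, and do not depend on $q$. So every action of type $n$ is uniform. \hfill$\Box$

\vspace{2.5mm}
\noindent{\bf Proof of Theorem \ref{main}:}

\vspace{1.5mm}
If a nontrivial element of $G$ fixes a surface, let $g$ be such an element of prime order. Otherwise, let $g$ have least order among the elements having a fixed point with determinant different from $1$. Replace $G$ by $\langle g\rangle$. Then $M_G$ is rational or ruled, no nontrivial subgroup acts freely, and $M_H$ has torsion canonical class for each proper subgroup $H$. By \cite{C2}, Theorems 1.1--1.3, one of the following holds:
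\begin{itemize}
\item[(a)] $M$ is diffeomorphic to a $T^2$-bundle over $T^2$.
\item[(b)] $b_1(M)=4$ and the action has type $3$, $4$, $5$ or $8$.
\item[(c)] $b_1(M)=2$, $M_G$ is rational, and $g$ has order $3$ or $4$. It has isolated fixed points of type $(1,1)$ and isolated fixed points with determinant $1$. If a surface is fixed, it is a torus and $g$ has order $3$.
\end{itemize}
Theorem \ref{linear} settles case (b). A $T^2$-bundle over $T^2$ with $b_1=4$ is $T^4$, so the theorem is proved for $b_1\geq3$.

Consider case (c). The bundle $K_M$ has a $G$-invariant flat unitary connection. Its holonomy is a character $\chi$ of $\pi_1(M)\rtimes G$, given on the isotropy groups by the determinant. These groups generate, since $M/G$ is simply connected. So $\chi$ has order $m=3$ if $|G|=3$, and order $m=2$ if $|G|=4$. It takes different values on two lifts of $g$, so its restriction to $\pi_1(M)$ defines a cyclic cover $M_1\to M$ of degree $m$. The group $\Z_m\times G$ acts on $M_1$.

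Let $g_1$ be the lift of $g$ with $\chi(g_1)=1$. It has fixed points and preserves a trivialization of $K_{M_1}$. The resolution of $M_1/\langle g_1\rangle$ is therefore Calabi-Yau with positive Euler number, so it is a homology $K3$ surface. Hence $b_2^+(M_1)\geq3$ and $b_1(M_1)=4$. Another lift of $g$ has a fixed point of type $(1,1)$. By the case already proved, $M_1$ is diffeomorphic to $T^4$.

It follows that $M$ is aspherical and $\pi_1(M)$ is a Bieberbach group with holonomy $\Z_m$. The holonomy fixes a plane and rotates its complement, so $\pi_1(M)$ is the fundamental group of a hyperelliptic surface. Closed aspherical $4$-manifolds with poly-(finite or cyclic) fundamental group are determined up to homeomorphism by that group (\cite{FQ}, Section 11.5). This proves (2).

Finally, suppose that $g$ fixes a torus. Then some lift $a$ of $g$ to $M_1$ fixes a torus. By \cite{C2}, Theorem 1.2, the underlying space of $M_1/\langle a\rangle$ is an $S^2$-bundle over $T^2$. The proof of \cite{C2}, Theorem 1.1 shows the following: for any compatible $J$ on this quotient which is integrable near the branch locus, the $J$-holomorphic ruling lifts to a $T^2$-bundle structure on $M_1$. As in \cite{C3}, Lemma 2.4, we may take $J$ invariant under the residual group. The bundle structure is then invariant under the deck group of $M_1\to M$. So $M$ is a Seifert $4$-manifold, with torus fibers, over a Euclidean $2$-orbifold. Closed orientable manifolds of this kind are determined up to diffeomorphism by their fundamental groups \cite{U}. Hence $M$ is diffeomorphic to a hyperelliptic surface, which is a $T^2$-bundle over $T^2$. This completes the proof of (1). \hfill$\Box$

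\begin{thebibliography}{99}

\bibitem{A1} D. Allcock, {\em Asphericity of moduli spaces via curvature}, J. Diff. Geom. {\bf 55} (2000), 441--451.

\bibitem{A2} D. Allcock, {\em Completions, branched covers, Artin groups and singularity theory}, Duke Math. J. {\bf 162} (2013), 2645--2689; arXiv:1106.3459.

\bibitem{Ban} V. Bangert, {\em Existence of a complex line in tame almost complex tori}, Duke Math. J. {\bf 94} (1998), 29--40.

\bibitem{Bau} S. Bauer, {\em Almost complex $4$-manifolds with vanishing first Chern class}, J. Diff. Geom. {\bf 79} (2008), 25--32.

\bibitem{Bo} F. Bonahon, {\em Diff\'eotopies des espaces lenticulaires}, Topology {\bf 22} (1983), 305--314.

\bibitem{C1} W. Chen, {\em Resolving symplectic orbifolds with applications to finite group actions}, J. G\"okova Geom. Topol. {\bf 12} (2018), 1--39.

\bibitem{C2} W. Chen, {\em Finite group actions on symplectic Calabi-Yau $4$-manifolds with $b_1>0$}, J. G\"okova Geom. Topol. {\bf 14} (2020), 1--54.

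\bibitem{C3} W. Chen, {\em On a class of symplectic $4$-orbifolds with vanishing canonical class}, J. G\"okova Geom. Topol. {\bf 14} (2020), 55--90.

\bibitem{C4} W. Chen, {\em Symplectic configurations: a homological and computer-aided approach}, arXiv:2509.07429.

\bibitem{DM} P. Deligne and G. D. Mostow, {\em Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES {\bf 63} (1986), 5--89.

\bibitem{FQ} M. Freedman and F. Quinn, {\em Topology of $4$-Manifolds}, Princeton University Press, 1990.

\bibitem{FV} S. Friedl and S. Vidussi, {\em On the topology of symplectic Calabi-Yau $4$-manifolds}, J. Topology {\bf 6} (2013), 945--954.

\bibitem{GS} M. Golla and L. Starkston, {\em The symplectic isotopy problem for rational cuspidal curves}, arXiv:1907.06787.

\bibitem{Go} R. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. {\bf 142} (1995), 527--595.

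\bibitem{Hi} F. Hirzebruch, {\em Chern numbers of algebraic surfaces: an example}, Math. Ann. {\bf 266} (1984), 351--356.

\bibitem{HR} C. Hodgson and J. H. Rubinstein, {\em Involutions and isotopies of lens spaces}, Lecture Notes in Math. {\bf 1144}, Springer, 1985, 60--96.

\bibitem{HLS} H. Hofer, V. Lizan and J.-C. Sikorav, {\em On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. {\bf 7} (1997), 149--159.

\bibitem{JP} W. Jo and J. Park, {\em Topology of symplectic $4$-orbifolds with vanishing canonical class}, arXiv:2611.36363.

\bibitem{K} J. King, {\em The currents defined by analytic varieties}, Acta Math. {\bf 127} (1971), 185--220.

\bibitem{Li} T.-J. Li, {\em Quaternionic bundles and Betti numbers of symplectic $4$-manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006), Art. ID 37385.

\bibitem{LL} T.-J. Li and A.-K. Liu, {\em Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Diff. Geom. {\bf 58} (2001), 331--370.

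\bibitem{MH} C. Maclachlan and W. J. Harvey, {\em On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. {\bf 30} (1975), 496--512.

\bibitem{McD} D. McDuff, {\em The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. {\bf 3} (1990), 679--712.

\bibitem{MO} D. McDuff and E. Opshtein, {\em Nongeneric $J$-holomorphic curves and singular inflation}, Algebr. Geom. Topol. {\bf 15} (2015), 231--286.

\bibitem{OA} OpenAI, {\em Deforming hypersymplectic four-manifolds to hyperk\"ahler triples}, preprint, 2026, github.com/openai/math.

\bibitem{RS} D. Ruberman and S. Strle, {\em Mod $2$ Seiberg-Witten invariants of homology tori}, Math. Res. Lett. {\bf 7} (2000), 789--799.

\bibitem{Ta} C. H. Taubes, {\em Seiberg-Witten and Gromov Invariants for Symplectic $4$-manifolds}, International Press, 2000.

\bibitem{Th} W. Thurston, {\em Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. {\bf 1} (1998), 511--549.

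\bibitem{U} M. Ue, {\em Geometric $4$-manifolds in the sense of Thurston and Seifert $4$-manifolds I}, J. Math. Soc. Japan {\bf 42} (1990), 511--540.

\bibitem{V} W. Veech, {\em Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. {\bf 97} (1989), 553--583.

\end{thebibliography}
\end{document}
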